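# The best constants in van der Corput's second derivative test

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $e(x)=e^{2\pi ix}$. For integers $a<b$ and a real function $f\in C^2[a,b]$, put
$$S=\sum_{a<n\le b}e(f(n)),\qquad N=b-a,\qquad Y=|f'(b)-f'(a)|.$$
Van der Corput's second derivative test says that there are absolute constants $A,B$ such that
$$0<\lambda\le|f''|\le h\lambda\quad\Longrightarrow\quad |S|\le A\,hN\lambda^{1/2}+B\,\lambda^{-1/2}.\tag{1}$$
This inequality underlies many explicit estimates in analytic number theory. We determine all admissible pairs $(A,B)$.

### Previous results

Two related problems were solved long ago. Landau [L] found the sharp first derivative test in 1928. Kershner [K] showed in the 1930s that the best constant in the second derivative test for *integrals* is
$$\kappa=\max_{s>0}\Big|\int_{-s}^{s}e(x^2/2)\,dx\Big|=1.342\ldots$$
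See [PY] for the corrected numerical value. We use only $1.3<\kappa<1.35$.

For sums, to my knowledge, the best constants were not known. Recent explicit versions of (1) give:

| Source | $A$ | $B$ |
|---|---|---|
| Arias de Reyna [AdR] | 2.793… | 5.587… |
| Yang [Y], following Hiary, Patel and Yang [HPY] | 2.636… | 2.256… |
| Bordellès and Daval [BD, Lemma 8] | 2.256… | 4.513… |

Yang's pair comes from his bound $\frac4{\sqrt\pi}(hN\lambda^{1/2}+\lambda^{-1/2})+hN\lambda$, stated for monotone $f''$. Bordellès and Daval also mention a version due to Patel with a slightly smaller first constant and a larger second one.

One can reach the leading coefficient $\kappa$ at the cost of extra terms. Inserting Kershner's bound into the truncated Poisson formula of Patel and Yang [PY, Lemma 2.1], recently refined in [DKQ], gives
$$|S|\le\kappa(Y+2)\lambda^{-1/2}+\tfrac3\pi\log(Y+2)+4.$$

### New results

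**Theorem 1.** *If $|f''|\ge\lambda>0$ on $[a,b]$, then*
$$|S|\le\kappa\,(Y+1)\,\lambda^{-1/2}.$$
*The implication (1) holds for all $a,b,f,\lambda,h$ if and only if $A\ge\kappa$ and $B\ge\kappa$.*

Landau's bound is sharp for each value of its parameter. We prove a counterpart for second derivatives, in which the answer is an incomplete Gauss sum. Put
$$G(\lambda)=\max_{1\le q\le1/\lambda}\Big|\sum_{n=1}^{q}e\Big(\frac{\lambda n(n-q)}2\Big)\Big|\qquad(q\in\mathbb Z).$$

**Theorem 2.** *Fix $0<\lambda\le1/8$. If $|f''|\ge\lambda$ on $[a,b]$, then*
$$|S|\le G(\lambda)\,(Y+1).$$
*No inequality $|S|\le CY+C'$ with $C<G(\lambda)$ holds for all such $a,b,f$, however large $C'$ is. Moreover $\lambda^{1/2}G(\lambda)\le\kappa$, and $\lambda^{1/2}G(\lambda)\to\kappa$ as $\lambda\to0$.*

**Corollary 3.** *Let $k\ge3$, $J=2^{k-1}$ and $f\in C^k[a,b]$, with $0<\lambda\le|f^{(k)}|\le h\lambda$. Then*
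$$|S|\le\tfrac54\,h^{2/J}N\lambda^{1/(2J-2)}+5^{2/J}N^{1-2/J}\lambda^{-1/(2J-2)}.$$

In Yang's test of the same shape [Y], the first constant tends to $2.76\ldots$ as $k\to\infty$ with $h$ fixed, and the second exceeds $5^{2/J}$. Part of our gain for large $k$ comes from a tighter induction.

We do not claim that Corollary 3 is sharp. Nor do we determine the best $A$ for a single fixed $h$.

### Method

We build on the treatment of the second derivative test in [HPY]. There the Kusmin–Landau lemma is applied with separate weights at its two ends. The boundary pieces of the sum are then paid for by the unused fractional parts of $f'$ at the endpoints.

Lemma 4 below is a form of this accounting that costs nothing in either constant. Lemma 8 keeps one more weight in the Kusmin–Landau summation, and this lets us identify the extremal sequences. The remaining ingredients are Kershner's bound and Dirichlet's Fourier-series method for Gauss sums.

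## 2. Paying for the endpoints

A *$\lambda$-sequence* is a real sequence $a_0,\dots,a_n$, with $n\ge1$, whose differences $\delta_j=a_j-a_{j-1}$ satisfy $\delta_{j+1}-\delta_j\ge\lambda$. A prime on a sum means that its first and last terms have weight $\frac12$. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

Let $P(\lambda,K)$ be the following statement: for every $\lambda$-sequence and all $\alpha,\beta\in\frac12\mathbb Z$ with $\alpha\le\delta_1-\lambda/2$ and $\beta\ge\delta_n+\lambda/2$,
$$\Big|{\sum_j}'e(a_j)\Big|\le(\beta-\alpha)K .$$

**Lemma 4.** *Suppose that $0<\lambda<1$, that $K\ge\max\{\pi/2,\,1/(1-\lambda)\}$, and that $P(\lambda,K)$ holds. Then $|f''|\ge\lambda$ implies $|S|\le K(Y+1)$.*

*Proof.* Take a $\lambda$-sequence, and choose the largest permitted $\alpha$ and the least permitted $\beta$. Define the slack at each end by
$$s=\delta_n+\lambda+\tfrac12-\beta,\qquad s'=\alpha+\tfrac12+\lambda-\delta_1 .$$
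Both exceed $\lambda/2$.

If $s\le(1-\lambda)/2$, the interval $[\delta_n+\lambda,\ \beta-\lambda/2]$ is nonempty. Its endpoints are within $s$ of $\beta-\frac12$ and of $\beta$ respectively, and one of these two numbers is an integer. So the interval contains some $\delta$ with $\|\delta\|\le s$. In this case append the term $a_{n+1}=a_n+\delta$. If $s>(1-\lambda)/2$, append nothing. Treat the left end in the same way, by reversing the sequence.

Let $T$ and $\widetilde T$ be the primed sums of the old and new sequences. By $P(\lambda,K)$, both have modulus at most $(\beta-\alpha)K$. The difference
$$\sum_{j=0}^n e(a_j)-\tfrac12(T+\widetilde T)$$
has one contribution from each end. If a term was appended on the right, that contribution has modulus
$$\tfrac14|e(a_n)-e(a_{n+1})|\le\tfrac\pi2s\le Ks.$$
Otherwise it has modulus $\frac12\le Ks$. The left end similarly contributes at most $Ks'$. Hence
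$$\Big|\sum_{j=0}^ne(a_j)\Big|\le K(\beta-\alpha+s+s')=K(\delta_n-\delta_1+2\lambda+1).$$

Now we may assume $f''\ge\lambda$. The case $N=1$ is trivial. For $N\ge2$ take $a_j=f(a+1+j)$ and $n=N-1$. Then $\delta_1\ge f'(a)+3\lambda/2$ and $\delta_n\le f'(b)-\lambda/2$, which gives the result. ∎

## 3. Periodic extension

We need Kershner's bound for non-smooth phases, so we include a proof.

**Lemma 5 (Kershner).** *If $g(x)-\lambda x^2/2$ is convex on $\mathbb R$, then $|\int_Ie(g(x))\,dx|\le\kappa\lambda^{-1/2}$ for every compact interval $I$.*

*Proof.* The modulus equals $\int_I\cos\psi$, where $\psi=2\pi g+\theta$ for some real $\theta$. Let $u_0=\min_I\psi$. We may assume $-3\pi/2<u_0\le\pi/2$. The convexity hypothesis gives $\psi'^2\ge4\pi\lambda(\psi-u_0)$ almost everywhere on $I$.

On either side of the minimum, substitute $u=\psi(x)$. The integral over that side becomes $\int_{u_0}^\infty w(u)\cos u\,du$, where $w$ is nonincreasing, has bounded support, and satisfies $0\le w(u)\le(4\pi\lambda(u-u_0))^{-1/2}$.

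The range $u>\pi/2$ contributes at most $0$, because $w$ is nonincreasing and $\int_{\pi/2}^\xi\cos u\,du\le0$ for all $\xi>\pi/2$. The range $u<-\pi/2$ also contributes at most $0$. With $c=\max(u_0,-\pi/2)$ and $\pi s^2=\pi/2-c$, the rest is at most
$$\int_c^{\pi/2}\frac{\cos u\,du}{\sqrt{4\pi\lambda(u-c)}}=\lambda^{-1/2}\int_0^s\cos(c+\pi x^2)\,dx\le\tfrac12\kappa\lambda^{-1/2}.$$
Add the two sides. ∎

**Lemma 6.** *$P(\lambda,\kappa\lambda^{-1/2})$ holds for every $\lambda>0$.*

*Proof.* Define $F$ on $[0,n]$ by requiring that $F(j)=a_j$ and that $F(x)-\lambda x^2/2$ be linear on each $[j-1,j]$. This difference is convex, and
$$F'(0+)=\delta_1-\lambda/2\ge\alpha,\qquad F'(n-)=\delta_n+\lambda/2\le\beta.$$
Put $m=2(\beta-\alpha)$, a positive integer. Extend $F$ continuously to $\mathbb R$ by
$$F(n+x)=F(n-x)+2\beta x\quad(0\le x\le n),\qquad F(x+2n)=F(x)+mx+2\beta n .$$
The jumps of $F'$ at $n$ and $2n$ are $2(\beta-F'(n-))$ and $2(F'(0+)-\alpha)$, both nonnegative. So $F(x)-\lambda x^2/2$ is convex on $\mathbb R$.

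Since $2\beta\in\mathbb Z$, Poisson summation gives
$$2{\sum_{0\le j\le n}}'e(a_j)={\sum_{0\le j\le 2n}}'e(F(j))=\lim_{V\to\infty}\sum_{|\nu|\le V}\int_0^{2n}e(F(x)-\nu x)\,dx .$$
The integrals tend to zero as $|\nu|\to\infty$, so we may sum over $-Lm\le\nu<(L+1)m$ instead. Write $\nu=r-lm$ with $0\le r<m$ and $|l|\le L$. As $F(x+2nl)\equiv F(x)+lmx\pmod 1$, the limit equals
$$\lim_{L\to\infty}\sum_{r=0}^{m-1}\int_{-2nL}^{2n(L+1)}e(F(x)-rx)\,dx.$$
By Lemma 5 its modulus is at most $m\kappa\lambda^{-1/2}$. ∎

## 4. Blocks, and the upper bound in Theorem 1

In this section and the next, $\mu=2\pi\lambda$. A *block* with $q\ge1$ edges is a real sequence $\phi_0,\dots,\phi_q$ whose steps $d_j=\phi_j-\phi_{j-1}$ satisfy
$$|d_j|\le\pi,\qquad d_{j+1}-d_j\ge\mu.$$
Put
$$m_j=\frac{\phi_{j-1}+\phi_j}2,\qquad E_j=\cos m_j\cos\frac{d_j}2,\qquad T(\phi)=\sum_{j=1}^qE_j={\sum_j}'\cos\phi_j .$$
Since $q\le1+1/\lambda$, compactness shows that $T$ attains a maximum $M=M(\lambda)$ over all blocks.

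Reversing a block, or adding a constant to it, gives a block. In particular $|\sum'e^{i\phi_j}|\le M$ for every block. Furthermore,
$$\Big|{\sum_j}'e^{i\phi_j}\Big|\le \frac M2\quad\text{if all }d_j\ge\frac\mu2\text{, or all }d_j\le-\frac\mu2.\tag{2}$$
In the first case this holds because $\phi_q,\dots,\phi_1,\phi_0,\phi_1,\dots,\phi_q$ is a block. The second case follows by reversal.

**Lemma 7.** *$P(\lambda,M(\lambda))$ holds.*

*Proof.* Write $\sum'e(a_j)=\sum_j\frac12(e(a_{j-1})+e(a_j))$. Group the terms by the integer $\nu$ with $\delta_j\in[\nu-\frac12,\nu+\frac12)$. Only $\nu\in[\alpha,\beta]$ can occur. On each group the numbers $2\pi(a_j-\nu j)$ form a block, so the group contributes at most $M$. If $\nu=\alpha$ or $\nu=\beta$, it contributes at most $M/2$ by (2). The total is at most $(\beta-\alpha)M$. ∎

**Proof of the upper bound in Theorem 1.** For $\lambda\le2/5$, apply Lemmas 6 and 4.

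When $\lambda=2/5$, a block has at most three edges. Using $\cos\frac d2+\cos\frac{d'}2\le2\cos\frac{d'-d}4$ on the first and last steps, we get
$$M(2/5)\le\max\{1,\ 2\cos(\pi/5),\ 1+2\cos(2\pi/5)\}<5/3.$$
For $2/5<\lambda\le3/5$, Lemmas 7 and 4 applied with parameter $2/5$ therefore give $|S|\le\frac53(Y+1)$. This suffices because $\kappa^2>5/3$.

For $\lambda>3/5$ we have $|S|\le N\le Y/\lambda\le\kappa Y\lambda^{-1/2}$.

Finally, $|f''|\le h\lambda$ gives $Y\le hN\lambda$, so (1) holds with $A=B=\kappa$. ∎

## 5. The extremal block

Put $t_j=1-\sin\phi_j$. When $d_j>0$, put $c_j=\frac12\cot(d_j/2)$. The identity behind the Kusmin–Landau lemma is
$$E_j=c_j(t_{j-1}-t_j).\tag{3}$$
The weights $c_j$ are nonnegative and decreasing. So if $d_{n+1}>0$, partial summation gives $\sum_{j>n}E_j\le c_{n+1}t_n$. We need a definite gain over this bound.

**Lemma 8.** *Suppose a block satisfies $m_n\le\pi/2<m_{n+1}$ and $d_{n+1}>0$ for some $1\le n<q$. If $R=\sum_{j>n}E_j$ is positive, then*
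$$R\le c_{n+1}\big(t_n-2\sin(\mu/2)\big).$$

*Proof.* The numbers $m_n,m_{n+1},\dots$ increase in steps smaller than $\pi$. Since $R>0$, one of them exceeds $3\pi/2$. So there is $r$ with $n<r<q$ and $m_r\le3\pi/2<m_{r+1}$.

For $n<j\le r$ we have $t_{j-1}-t_j=2\cos m_j\sin(d_j/2)\le0$, so $E_j\le c_r(t_{j-1}-t_j)$. The terms with $j>r$ sum to at most $c_{r+1}t_r$. Hence
$$0<R\le c_r(t_n-\tau),\qquad \tau=t_r\,(1-c_{r+1}/c_r).\tag{4}$$

Put $y=d_r/2$, $z=d_{r+1}/2$ and $D=z-y\in[\mu/2,\pi/2)$. The positions of the midpoints give $|\phi_n-\pi/2|\le y$ and $|\phi_r-3\pi/2|\le z$. Thus $t_n\le1-\cos y$ and $t_r\ge1+\cos z$. Also $1-c_{r+1}/c_r=\sin D/(\sin z\cos y)$, so
$$\tau\ge\frac{\sin D}{\tan(z/2)\cos y}.$$
By (4) we have $\tau<t_n$, and therefore $\sin D<\cos y\,(1-\cos y)\le\frac14$. It follows that
$$\tan\frac z2\cos y=\tan\frac z2\,(\cos z\cos D+\sin z\sin D)\le\frac{\cos z}{1+\cos z}+\frac{1-\cos z}4\le\frac12 .$$
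So $\tau\ge2\sin D\ge2\sin(\mu/2)$. Insert this into (4) and use $c_r\le c_{n+1}$. ∎

**Proposition 9.** *$M(\lambda)=G(\lambda)>2$ for $0<\lambda\le1/8$.*

*Proof.* Here $\mu\le\pi/4$. For $q\le1/\lambda$, the sequence $\mu j(j-q)/2$, $0\le j\le q$, is a block with equal end terms. So $M\ge G$. The choice $q=3$ gives $G\ge\sqrt{5+4\cos\mu}>2$.

For the reverse inequality, take a block $\phi$ with $T(\phi)=M$ and with as few edges $q$ as possible. Call an index $0<i<q$ a *kink* if $d_{i+1}-d_i>\mu$.

**Step 1: normalisation.** Choose $p$ with $m_p$ minimal. Since $m_{j+1}-m_j=(d_j+d_{j+1})/2$, we have $d_j\ge\mu/2$ for $j>p$ and $d_j\le-\mu/2$ for $j<p$.

If $p=1$ or $p=q$, then (2) gives $M\le1+M/2$, which is false. So $1<p<q$, and hence $|d_p|<\pi$. Now (2) gives $M\le M/2+E_p+M/2$, so $\cos m_p\ge0$. Adding a multiple of $2\pi$, we may assume $|m_p|\le\pi/2$. Then all $m_j\ge-\pi/2$, and all $\phi_j\ge m_p-|d_p|/2>-\pi$.

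If $i$ is a kink, we can increase $\phi_i$ slightly and still have a block. Maximality forces $\sin\phi_i\ge0$. Therefore
$$\phi_i\ge0\quad\text{at every kink }i.\tag{5}$$

**Step 2: all $m_j\le\pi/2$.** Suppose not. Reversing the block if necessary, there is $n$ with $p\le n<q$ and $m_n\le\pi/2<m_{n+1}$. The minimality of $q$ gives $\sum_{j>n}E_j>0$. Put $c=c_{n+1}$, and for any sequence $\psi$ define
$$W_j(\psi)=T(\psi_0,\dots,\psi_j)+c\,(1-\sin\psi_j).$$
Lemma 8 shows that $c>0$ and
$$M\le W_n(\phi)-2c\sin(\mu/2).\tag{6}$$
We construct a block whose value exceeds the right side.

Let $k\in\{p-1,p\}$ satisfy $d_k\le0<d_{k+1}$. Define an infinite sequence $\phi^*$ by $\phi_j^*=\phi_j$ for $j\le k$, followed by the steps
$$d^*_{k+1}=\min(d_{k+1},\mu),\qquad d^*_{j+1}=d^*_j+\mu\quad(j>k).$$
Its second differences are at least $\mu$. Starred symbols refer to $\phi^*$.

*(a) $W_n(\phi^*)\ge W_n(\phi)$.* The two sequences can first separate only after a kink of $\phi$. By (5), for each $j\le n$ either $\phi_j^*=\phi_j$ or
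$$0\le\phi^*_j<\phi_j\le\tfrac\pi2+\tfrac12d_{n+1}\le\pi .$$
The terms of $W_n$ with $j<n$ are positive multiples of cosines, which decrease on this range. The term depending on the last entry $u$ is
$$\tfrac12\cos u-c\sin u=\frac{\sin(d_{n+1}/2-u)}{2\sin(d_{n+1}/2)},$$
which also decreases on this range. This proves (a).

*(b) Continuing $\phi^*$ up to height $\pi/2$.* The number
$$Q=(d_j^*)^2+2\mu(\pi/2-m_j^*)$$
does not depend on $j>k$. Either $m^*_{k+1}=m_{k+1}$, or $k$ is a kink and $m^*_{k+1}\ge0$. In both cases $m_{k+1}^*\ge-\pi/2$, so
$$Q\le\mu^2+2\pi\mu.\tag{7}$$
The corresponding numbers $Q_j=d_j^2+2\mu(\pi/2-m_j)$ are nondecreasing for $j>k$, because
$$Q_{j+1}-Q_j=(d_j+d_{j+1})(d_{j+1}-d_j-\mu).$$
Also $Q_{k+1}=d_{k+1}(d_{k+1}-\mu)+2\mu(\pi/2-\phi_k)\ge Q$. Hence $Q\le Q_{n+1}<d_{n+1}^2$.

Let $n'$ be the last index with $m^*_{n'}\le\pi/2$. Since $m_n^*\le m_n$, we have $n'\ge n$. For $k<j\le n'$ we have $|m_j^*|\le\pi/2$ and $0<d_j^*\le\sqrt Q<d_{n+1}$. So $\phi_0^*,\dots,\phi^*_{n'}$ is a block. By (3),
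$$W_j(\phi^*)-W_{j-1}(\phi^*)=(c_j^*-c)(t^*_{j-1}-t^*_j)\ge0\qquad(n<j\le n').$$
With (a), this gives $W_{n'}(\phi^*)\ge W_n(\phi)$.

*(c) The new block ends near $\pi/2$.* Put $x=\pi/2-\phi^*_{n'}$. There are three cases.

- If $x<0$, then $d^*_{n'}\ge2|x|>0$. So $n'>k$ and $4x^2\le Q$.
- If $0\le x\le\mu/2$, then $4x^2\le\mu^2$.
- If $x>\mu/2$, put $d=d^*_{n'+1}$. Then $d>2x$ and $Q-4x^2=(d-2x)(d+2x-\mu)>0$.

By (7) and $\mu\le\pi/4$, in every case
$$t^*_{n'}\le\frac{x^2}2\le\frac{\mu^2+2\pi\mu}8<0.9\,\mu<2\sin\frac\mu2 .$$
Thus $T(\phi^*_0,\dots,\phi^*_{n'})=W_{n'}(\phi^*)-c\,t^*_{n'}>M$ by (6). This contradiction completes Step 2.

**Step 3: there are no kinks.** Suppose $i$ is a kink. Reversing if necessary, we may assume $d_{i+1}>0$. By (5) and Step 2, $0<\phi_j\le\pi$ for all $j>i$. Replace these $\phi_j$ by $\phi_j-\varepsilon(j-i)$. For small $\varepsilon>0$ this gives a block with a larger value of $T$, a contradiction.

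**Step 4: the block is symmetric.** Put $\ell=q/2$. By Step 3,
$$\phi_{\ell+y}=\chi_y+\omega y,\qquad\chi_y=\theta+\mu y^2/2\qquad(y=-\ell,-\ell+1,\dots,\ell)$$
for some real $\theta,\omega$. By reversal we may assume $\omega\ge0$. Then the largest $|d_j|$ is $d_q=\omega+\mu(\ell-\frac12)$.

The quantity $d_j^2-2\mu m_j$ is now independent of $j$, and Step 1 gives $|d_p|\le\mu/2$. So $d_q^2\le\mu^2/4+2\pi\mu$, and
$$\mu\ell\le d_q+\mu/2\le(1+\sqrt{33})\pi/8<2\sqrt2 .\tag{8}$$
In particular all $|d_j|<\pi$, and $\lambda q=\mu\ell/\pi<1$.

We also have $\omega\le\mu/2$. Otherwise we could prepend an edge with step $d_0=d_1-\mu$. It would satisfy $|d_1|<|d_0|<d_q$, hence $m_1<m_0<m_q$. Then $E_0>0$, contradicting maximality.

Suppose that $\omega>0$. We have $M=\sum'_y\cos\chi_y\cos\omega y$, and the derivative of this expression in $\omega$ vanishes. Use that equation to eliminate $\cos\chi_\ell$:
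$$M=\sum_{|y|<\ell}\cos\chi_y\Big(\cos\omega y-\frac y\ell\sin\omega y\,\cot\omega\ell\Big).\tag{9}$$
Put $U=\mu\ell/2$ and $V=\omega\ell$, so that $0<V\le U<\sqrt2$ by (8). For $0<r<1$, the function $\sin(rt)/t$ decreases on $(0,\sqrt2)$. Hence
$$\cos rV-\cos rU=\int_V^Ur\sin rt\,dt\le\frac{r\sin rV}{V}\cdot\frac{U^2-V^2}2\le r\sin rV\,\cot V,$$
where the last step uses $1-V^2/2\le\cos V\le V\cot V$. So the bracket in (9) is at most $\cos(\mu y/2)$, with equality if $y=0$.

For $0<y<\ell$, the number $\chi_y$ lies between $\frac12(\chi_{y-1}+\chi_y)$ and $\frac12(\chi_y+\chi_{y+1})$. Each of these is an average of two of the $m_j$, so $\cos\chi_y\ge0$. Therefore
$$M\le\sum_{|y|<\ell}\cos\chi_y\cos(\mu y/2).$$
The right side is the value of $T$ on the block with midpoints $\chi_y$ and steps $\mu y$, for $|y|<\ell$. These edges fit together because $\chi_y+\mu y/2=\chi_{y+1}-\mu(y+1)/2$. That block has $q-1$ edges, which contradicts the minimality of $q$.

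So $\omega=0$, and $\phi_j=\phi_0+\mu j(j-q)/2$ with $q<1/\lambda$. Hence $M\le G$. ∎

The inequality in Theorem 2 now follows from Proposition 9 and Lemmas 7 and 4.

## 6. Sharpness

Two of the examples below are only piecewise smooth. Convolution with a nonnegative smooth approximate identity preserves their bounds on $f''$ and any relation $f'(x+q)=f'(x)+1$. It also converges locally uniformly. So the inequalities under discussion apply to these examples too.

Let $s_0$ attain the maximum that defines $\kappa$, and put $L=\lfloor s_0\lambda^{-1/2}\rfloor$. By convergence of Riemann sums,
$$\Big|\sum_{-L<n\le L}e(\lambda n^2/2)\Big|=(\kappa+o(1))\lambda^{-1/2}\qquad(\lambda\to0).\tag{10}$$

**End of the proof of Theorem 2.** Let $q$ attain the maximum that defines $G(\lambda)$. Put $f(x)=\lambda x(x-q)/2$ on $[0,q]$, and extend it by $f(x+q)=f(x)+x$. The jumps of $f'$ equal $1-\lambda q\ge0$, so $f(x)-\lambda x^2/2$ is convex. The sequence $e(f(n))$ has period $q$. On $[0,lq]$ we therefore have $Y=l$ and $|S|=lG(\lambda)$. Letting $l\to\infty$ forces $C\ge G(\lambda)$.

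Lemma 6 with $\beta=-\alpha=\frac12$ gives $G(\lambda)\le\kappa\lambda^{-1/2}$. The choice $q=2L$ together with (10) gives the limit. ∎

**End of the proof of Theorem 1.** Assume that (1) holds. In (10) we have $h=1$ and $N\lambda^{1/2}=O(1)$. Hence $B\ge\kappa$.

For small $\lambda$ put $q=2\lceil\lambda^{-3/4}\rceil$, and define $\Lambda$ by
$$2L\lambda+(q-2L)\Lambda=1.$$
Then $q\Lambda\to1$ and $\Lambda/\lambda\to\infty$ as $\lambda\to0$. Let $f\in C^1(\mathbb R)$ satisfy $f(0)=f'(0)=0$, with $f''$ of period $q$, equal to $\lambda$ for $|x|<L$ and to $\Lambda$ for $L<|x|<q/2$. Then $f$ is even and $f(x+q)=f(x)+x+q/2$. So $e(f(n))$ has period $q$.

Let $S_0$ be the sum over $-q/2<n\le q/2$. By the upper bound in Theorem 1, the two ranges where $f''=\Lambda$ contribute $O(\Lambda^{-1/2})=o(\lambda^{-1/2})$. So (10) gives $\lambda^{1/2}|S_0|\to\kappa$.

Apply (1) on $[0,lq]$ with $h=\Lambda/\lambda$, divide by $l$, and let $l\to\infty$. This gives $\lambda^{1/2}|S_0|\le Aq\Lambda$. Letting $\lambda\to0$ gives $A\ge\kappa$. ∎

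## 7. Proof of Corollary 3

Put $X=|S|/N\le1$ and $S_m=\sum_{a<n\le b-m}e(f(n+m)-f(n))$. For real $H>0$,
$$HS=\int_{\mathbb R}\ \sum_{n\in(x,x+H]\cap(a,b]}e(f(n))\,dx.$$
The Cauchy–Schwarz inequality gives the Weyl–van der Corput inequality
$$\frac{X^2}{1+H/N}\le\frac1H+\frac2{H^2N}\sum_{m\ge1}(H-m)_+|S_m|.$$
As $X\le1$, it follows that
$$X^2\le\frac HN+\frac1H+\frac2{H^2N}\sum_{m\ge1}(H-m)_+|S_m|.\tag{11}$$

For $|s|<1$ we have
$$\frac2{H^2}\sum_{m\ge1}(H-m)_+m^s\le\frac2{H^2}\int_0^H(H-x)x^s\,dx=\gamma(s)H^s,\qquad\gamma(s)=\frac2{(1+s)(2+s)}.$$
For $s\le0$ this follows from monotonicity. For $s>0$, convexity gives $(H-m)_+\le\int(H-x)_+(1-|x-m|)_+\,dx$, and concavity gives $\sum_{m\ge1} m^s(1-|x-m|)_+\le x^s$ for $x\ge0$.

*The case $k=3$.* Theorem 1 gives $|S_m|\le\kappa\big(hN(m\lambda)^{1/2}+(m\lambda)^{-1/2}\big)$. With $H=2\lambda^{-1/3}$, inequality (11) becomes
$$X^2\le\Big(\frac12+\frac{8\sqrt2\,\kappa}{15}\Big)h\lambda^{1/3}+\Big(2+\frac{8\kappa}{3\sqrt2}\Big)\frac{\lambda^{-1/3}}N .$$
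The brackets are less than $25/16$ and $5$ respectively. Take square roots.

*From $k$ to $k+1$.* Let $J=2^{k-1}\ge4$, $s=1/(2J-2)\le1/6$ and $\rho=\lambda^{1/(2J-1)}$. We must show that
$$X\le\tfrac54h^{1/J}\rho^{1/2}+(5/N)^{1/J}\rho^{-1/2}.$$
As in [Y], the trivial bound handles short sums. By the arithmetic–geometric mean inequality, the right side is at least $1$ when $N\le5^{J+1}$. So assume $N>5^{J+1}$.

Take $H=8/\rho$. Then $(H\lambda)^s=8^s\rho$ and $H/N\le8\cdot5^{1-J}(5/N)^{2/J}\rho^{-1}$. Apply the induction hypothesis to each $S_m$, with $m\lambda$ in place of $\lambda$. By (11),
$$X^2\le\Big(\frac18+\frac54\gamma(s)8^s\Big)h^{2/J}\rho+\Big(\gamma(-s)8^{-s}+8\cdot5^{1-J}\Big)\Big(\frac5N\Big)^{2/J}\rho^{-1}.$$

The function $\gamma(s)8^s$ increases on $[0,1/6]$. So the first bracket is at most $\frac18+\frac54\cdot\frac{72\sqrt2}{91}<\frac{25}{16}$.

The function $\gamma(-s)8^{-s}$ is log-convex, with values $1$ at $s=0$ and $72/(55\sqrt2)$ at $s=1/6$. It is therefore at most $1-0.44s$ on $[0,1/6]$. Since $8\cdot5^{1-J}\le0.384s$ for $J\ge4$, the second bracket is less than $1$. Taking square roots completes the induction. ∎

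## References

[AdR] J. Arias de Reyna, *Explicit van der Corput's d-th derivative estimate*, arXiv:2407.02094.

[BD] O. Bordellès and F. Daval, *On a smoothed Dirichlet divisor problem*, arXiv:2601.01905.

[DKQ] N. Dhiman, H. Kadiri and E. Quesada-Herrera, *Explicit exponential sum estimates and approximate functional equations for the zeta function*, arXiv:2609.00537.

[HPY] G. A. Hiary, D. Patel and A. Yang, *An improved explicit estimate for ζ(1/2+it)*, J. Number Theory 256 (2024); arXiv preprint, July 2022.

[K] R. Kershner, *Determination of a van der Corput–Landau absolute constant*, Amer. J. Math. 57 (1935), 840–846; and *Determination of a van der Corput absolute constant*, ibid. 60 (1938), 549–554.

[L] E. Landau, *Über eine trigonometrische Summe*, Nachr. Ges. Wiss. Göttingen (1928), 21–24.

[PY] D. Patel and A. Yang, *An explicit sub-Weyl bound for ζ(1/2+it)*, arXiv:2302.13444.

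[Y] A. Yang, *Explicit bounds on ζ(s) in the critical strip and a zero-free region*, arXiv:2301.03165.
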